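\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
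\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfh}{\mathbf h}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}

\title{Physical Universality of Continuum Fermion Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that non-relativistic fermions in $\R^d$, $d\geq2$, with a fixed pair potential are physically universal in the sense of Janzing. For any bounded region and any time $t>0$, every number-preserving unitary on the region is approximated strongly by the autonomous time evolution, once the exterior is prepared in a suitable Slater determinant. This holds for the Coulomb interaction in $\R^3$ and for every nonzero short-range potential of mild regularity. It follows that the anticommutator of two fields at different times always has the largest possible norm, so that no state-independent Lieb--Robinson bound holds without an ultraviolet cutoff.
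\end{abstract}

\section{Introduction}

In quantum control theory, one acts on a system by varying its Hamiltonian from outside. If the controller is included in the description, the Hamiltonian $H$ is fixed, and only the initial state remains to be chosen. Janzing \cite{Jan10} called a dynamics \emph{physically universal} if this freedom suffices to carry out every operation on every bounded region $\Lambda$. For a unitary $U$ on the Hilbert space of $\Lambda$, this means that there are a time $t$ and states $\Pi,\Pi'$ of the exterior such that
\begin{equation}\label{eq:intro}
e^{-\ii tH}(\Pi\otimes\psi)\approx\Pi'\otimes U\psi .
\end{equation}
The \emph{program} $\Pi$ may depend on $U$ and on the accuracy, but it must work for an unknown input $\psi$. This demands more than the ability to compute. The Hamiltonian computers of \cite{NW08}, for example, act on data stored in a designated register. In \eqref{eq:intro}, all degrees of freedom of the region are to be controlled, by a device made of the same matter.

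Schaeffer constructed physically universal classical and quantum cellular automata in two dimensions \cite{Sch15a,Sch15b}, and Salo and T\"orm\"a found a classical one in one dimension \cite{ST15}. These rules were designed for the purpose. The motivation in \cite[Sec.~1]{Jan10}, however, is the question whether every operation allowed by quantum theory can be realized in nature. Janzing and Wocjan \cite[Sec.~1.4]{JW18} treat this as a hypothesis, and argue that the given interaction should then be able to implement these operations by itself. To our knowledge, this has not been proved for any of the standard Hamiltonians of physics.

Much more is known if external fields are granted. Lamb \cite{Lam69} described how arbitrary time-dependent potentials can be used to prepare and measure the states of one particle, and Mielnik \cite{Mie77} studied the unitaries which they generate. Controllability in arbitrarily short time is proved in \cite{BP24}. These works leave aside the source of the fields. In a closed system, the source consists of particles which disperse, interact with each other and may become entangled with the target.

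A second question about continuum systems concerns the speed at which one region can influence another. For lattice fermions, Lieb--Robinson bounds \cite{LR72} show that the norm of $\{\tau_t(a(f)),a^*(g)\}$ is small when $f$ and $g$ are far apart. Such bounds were proved in $\R^d$ for smeared pair interactions in \cite{GNRS20,HLS24}. Their constants diverge as the smearing is removed, and uniformity in this limit is mentioned in \cite{HLS24} as a much harder problem. Without a cutoff, Lemm, Lu and Singh \cite{LLS26} recently obtained a bound in one dimension for states with controlled local density and energy. A heuristic argument against state-independent locality goes back to Radin \cite{Rad77}.

Siebert \cite{Sie26} proved that the unregularized dynamics is not pointwise-norm continuous and does not preserve the CAR algebra. This excludes the usual application of Lieb--Robinson bounds, but not the bounds themselves. His proof rests on the observation that $n$ spectator particles, acting for a time of order $1/n$, imprint a position-dependent phase of order one on a further particle, while the spectators themselves are hardly affected.

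Here we turn this phase into a means of control, and use it to answer both questions for the Hamiltonians
\[
H_N=\sum_{j=1}^N\frac{p_j^2}{2}+\sum_{1\leq i<j\leq N}W(x_i-x_j)
\]
in dimensions $d\geq2$. We show that \eqref{eq:intro} can be achieved for the Coulomb potential and for all nonzero short-range potentials satisfying a weak regularity condition. The time $t>0$ may be prescribed. For number-preserving $U$, the program is a single Slater determinant, which can be placed arbitrarily far from $\Lambda$. As a consequence,
\[
\norm{\{\tau_t(a(f)),a^*(g)\}}=2\norm f\norm g\qquad\text{for all $f,g$ and all }t\neq0 .
\]
Janzing gives an abstract definition \cite[Def.~1]{Jan10} and then specializes it to lattices, with basis states as programs. Our result concerns the abstract definition, and Slater determinants take the place of the basis states.

Section~\ref{sec:setup} contains the notation, the assumptions and the precise statements. The proofs are in Section~\ref{sec:proofs}, which opens with a summary of the argument. They are assembled into a proof of Theorem~\ref{thm:main} in Section~\ref{sec:mainproof}.

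\section{Setup and Main Results}\label{sec:setup}

\subsection{Fock space and programs}

We write $\fh=L^2(\R^d)$, $p=-\ii\nabla$ and $\jb x=(1+\abs x^2)^{1/2}$. Let $\cF=\bigoplus_{N\geq0}\bigwedge^N\fh$, with vacuum $\Omega$ and number operator $\cN$. The creation and annihilation operators are $a^*(f)$ and $a(f)$, and $n_f=a^*(f)a(f)$. The second quantizations of a unitary $u$ and of a self-adjoint operator $B$ on $\fh$ are $\Gamma(u)$ and $\dG(B)$.

A \emph{program beyond radius $\varrho$} is a finite orthonormal family $\bff=(f_1,\dots,f_m)$ in $C_c^\infty(\{\abs x>\varrho\})$. We call $m$ its length and set
\[
a^*(\bff)=a^*(f_1)\cdots a^*(f_m).
\]
Since $a^*(\bff)^*a^*(\bff)=\prod_j(1-n_{f_j})$, this operator is a contraction, and it is isometric on vectors without particles outside the ball of radius $\varrho$.

For measurable $\Lambda\subset\R^d$, let $\cF(\Lambda)$ be the Fock space over $L^2(\Lambda)$. We identify $\cF$ with $\cF(\Lambda^c)\otimes\cF(\Lambda)$ in such a way that $a^*(\bff)\psi=a^*(\bff)\Omega\otimes\psi$ whenever $f_j\in L^2(\Lambda^c)$ and $\psi\in\cF(\Lambda)$.

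\subsection{The Hamiltonian and assumptions}

\begin{hyp}[Interaction]\label{hyp}
One of the following holds.
\begin{enumerate}
\item[(a)] $d\geq2$, and $W\in L^1(\R^d)$ is real, even and nonzero, with $\jb x^2W\in H^\sigma(\R^d)$ for some $\sigma>0$. If $d\geq4$, then $W$ is also bounded. In this case we set $\kappa=0$.
\item[(b)] $d=3$ and $W(x)=\kappa/\abs x$ with $\kappa\in\R\setminus\{0\}$. In this case we set $\sigma=1/2$.
\end{enumerate}
\end{hyp}

\begin{ex}[Short-range potentials]
Case (a) contains all nonzero real even Schwartz functions. Taking $\sigma<1/2$, it also contains spherical square wells and barriers, and the Yukawa potential in $d=3$. No condition on the sign, the strength or the stability of $W$ is imposed.
\end{ex}

By the Kato--Rellich theorem, $H_N$ is self-adjoint on $H^2(\R^{dN})$. Its restrictions to the antisymmetric subspaces define the Hamiltonian $H=T+\cW$ on $\cF$, where $T=\dG(p^2/2)$ and $\cW$ is multiplication by $\sum_{i<j}W(x_i-x_j)$. We write $\tau_t(A)=e^{\ii tH}Ae^{-\ii tH}$.

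\subsection{Main results}

The main theorem says that particles which are far away at times $0$ and $t$ can turn the time evolution of the remaining particles into any prescribed unitary.

\begin{thm}[Programmability]\label{thm:main}
Assume Hypothesis~\ref{hyp}. Let $t>0$, and let $U$ be a unitary on $\cF$ which commutes with $\cN$. Then there are programs $\bff_\varrho$ and $\bfg_\varrho$ of equal length beyond radius $\varrho=1,2,\dots$ such that
\[
\lim_{\varrho\to\infty}\norm{e^{-\ii tH}a^*(\bff_\varrho)\psi-a^*(\bfg_\varrho)U\psi}=0\qquad\text{for every }\psi\in\cF .
\]
\end{thm}

Note that $\norm{a^*(\bff_\varrho)\psi}\to\norm\psi$ for every $\psi$. Restricting to a bounded region gives \eqref{eq:intro}.

\begin{cor}[Physical universality]\label{cor:univ}
Assume Hypothesis~\ref{hyp}. Let $\Lambda\subset\R^d$ be bounded and measurable, let $t>0$, and let $U$ be a unitary on $\cF(\Lambda)$ which commutes with the parity $(-1)^{\cN}$. Then there are unit vectors $\Pi_\varrho,\Pi'_\varrho\in\cF(\Lambda^c)$ of definite parity such that
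\[
\lim_{\varrho\to\infty}\norm{e^{-\ii tH}(\Pi_\varrho\otimes\psi)-\Pi'_\varrho\otimes U\psi}=0\qquad\text{for every }\psi\in\cF(\Lambda).
\]
If $U$ commutes with $\cN$, then $\Pi_\varrho$ and $\Pi'_\varrho$ can be taken to be Slater determinants.
\end{cor}

For instance, $U$ may exchange the contents of two balls at an arbitrary distance. In terms of operator norms, this loss of locality is as strong as it can be.

\begin{cor}[Absence of Lieb--Robinson bounds]\label{cor:LR}
Assume Hypothesis~\ref{hyp}. For all $t\neq0$ and all normalized $f,g\in\fh$,
\[
\norm{\{\tau_t(a(f)),a^*(g)\}}=\norm{\{\tau_t(a(f)),a(g)\}}=2,\qquad
\norm{[\tau_t(n_f),n_g]}=\tfrac12 .
\]
\end{cor}

The operator norm is lower semicontinuous under strong limits. Hence, for any regularized propagators which converge strongly to $e^{-\ii tH}$, the corresponding norms tend to the same values. In particular, bounds of the type proved in \cite{GNRS20,HLS24} cannot be uniform in the regularization for these Hamiltonians.

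\begin{rem}
Two restrictions in Corollary~\ref{cor:univ} are necessary. First, a program with a definite particle number induces a gauge-covariant channel on $\cF(\Lambda)$. If such channels converge to conjugation by $U$, then $U$ shifts $\cN$ by a constant, and this constant must vanish. Second, the convergence cannot in general be uniform on the unit sphere of $\cF(\Lambda)$. For fixed $t$, the channels induced by all states of the exterior form a norm-separable set, whereas those induced by number-preserving unitaries do not.

We do not treat $d=1$, and we give no bound on the number or the energy of the program particles.
\end{rem}

\section{Proofs}\label{sec:proofs}

The cluster of \cite{Sie26} sits next to the particle on which it acts. We replace it by a beam of $n\sim v$ wave packets of speed $v$. Each passes the target in a time of order $1/n$, so together they again produce a phase of order one. This phase is an X-ray transform of $W$, as in high-velocity scattering \cite{EW95}; see \cite{JEPB22} for fast projectiles as sources of unitary control. The beam is far away at times $0$ and $t$. A small random spread of the velocities keeps its particles from disturbing each other, so that it stays close to a freely moving Slater determinant.

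It then remains to solve a control problem, in which the evolution may be interrupted by instantaneous phases. These yield every one-particle unitary in arbitrarily short time. A two-particle gate would seem to require a time of order $1/\norm W_\infty$. We avoid this with a second cluster, made of $m$ helper particles whose phases add up to a gate of order one within a time of order $m^{-1/2}$.

Hypothesis~\ref{hyp} is assumed throughout.

\subsection{Sparse beams and antisymmetrization}

Fix $t>0$, let $v$ be large, and put $\alpha=(\log v)^{-2}$. Suppose that we are given unit vectors $e_1,\dots,e_n$ and arrival times $s_1,\dots,s_n\in[0,t]$, with a bounded number of the $s_j$ in each interval of length $1/v$. Then $n\leq Cv$, and the functions $\lambda_j(s)=\jb{v(s-s_j)}$ satisfy
\begin{equation}\label{eq:lambda}
\sum_j\lambda_j^{-2}\leq C,\qquad
\sum_j\lambda_j^{-1}\leq C\log v,\qquad
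\int_0^t\lambda_j^{-2}\dd s\leq\frac Cv,\qquad
\int_0^t\lambda_j^{-1}\dd s\leq\frac{C\log v}{v}.
\end{equation}

\begin{lem}[Choice of velocities]\label{lem:vel}
For large $v$, there are $k_1,\dots,k_n\in\R^d$ with $\abs{k_j-ve_j}\leq\alpha v$ and $\abs{k_i-k_j}\geq v^{1/4}$ for $i\neq j$, such that
\[
y_j(s)=(s-s_j)k_j,\qquad b_{ij}=\int_0^t\jb{y_i(s)-y_j(s)}^{-2}\dd s
\]
satisfy
\begin{equation}\label{eq:b}
\sum_{i\neq j}b_{ij}\leq(\log v)^8,\qquad
\sum_i\Bigl(\sum_{j\neq i}b_{ij}\Bigr)^2\leq v^{-1/5}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathbb E_j$ denote the average over $k_j$ in its ball. Since $d\geq2$, the average of $\jb\cdot^{-2}$ over any ball of radius $r$ is at most $C\jb r^{-2}\log(2+r)$. Therefore
\[
\mathbb E_j\jb{y_i-y_j}^{-2}\leq C\alpha^{-2}\lambda_j^{-2}\log v .
\]
If $\lambda_i\geq4\lambda_j$, then $\abs{y_i-y_j}\geq\lambda_i/2$ for all allowed velocities. In either case,
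\[
\mathbb E_j\jb{y_i-y_j}^{-2}\leq C(\log v)^5\lambda_i^{-1}\lambda_j^{-1}.
\]
By \eqref{eq:lambda}, we get $\sum_{j\neq i}\mathbb E_jb_{ij}\leq C(\log v)^7/v$, uniformly in $k_i$. For independent uniform velocities, this implies
\begin{equation}\label{eq:expect}
\mathbb E\sum_{i\neq j}b_{ij}\leq C(\log v)^7,\qquad
\mathbb E\sum_{i,j,l\text{ distinct}}b_{ij}b_{il}\leq\frac{C(\log v)^{14}}{v}.
\end{equation}

To enforce the separation, choose the $k_j$ successively, each uniformly from its ball with the $v^{1/4}$-neighborhoods of the earlier ones removed. The removed fraction is at most $nv^{d/4}(\alpha v)^{-d}\leq1/2$. The joint law of any three velocities is thus at most $8$ times the product law, so \eqref{eq:expect} remains true. By Markov's inequality, there is a choice for which the two sums in \eqref{eq:expect} are at most $(\log v)^8$ and $v^{-1/2}$. Finally, $b_{ij}\leq\pi/\abs{k_i-k_j}$, which gives $\sum_{i\neq j}b_{ij}^2\leq\pi v^{-1/4}(\log v)^8$.
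\end{proof}

We will compute with labelled particles and pass to the Fock space by
\[
J=\sqrt{(n+N)!/N!}\;P_-\colon L^2(\R^{d(n+N)})\to\textstyle\bigwedge^{n+N}\fh ,
\]
where $P_-$ is the antisymmetrizing projection. This map intertwines the Hamiltonians, and
\[
J(f_1\otimes\dots\otimes f_n\otimes\psi)=a^*(f_1)\cdots a^*(f_n)\psi,\qquad\psi\in\textstyle\bigwedge^N\fh .
\]
Its norm grows rapidly with $n$. The next lemma, a momentum-space version of the localized antisymmetrization estimate of \cite{Sie26}, removes this growth.

\begin{lem}[Antisymmetrization in momentum cells]\label{lem:J}
Let $B_1,\dots,B_n\subset\R^d$ be disjoint measurable sets, and let $S\subset\{1,\dots,n\}$ have at most two elements. Suppose that $\widehat\eta$ vanishes unless its $j$-th variable lies in $B_j$ for all $j\in\{1,\dots,n\}\setminus S$. Then $\norm{J\eta}\leq(N+3)!\,\norm\eta$.
\end{lem}

\begin{proof}
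Let $B_0$ be the complement of $\bigcup_jB_j$. Call a map $c\colon\{1,\dots,n+N\}\to\{0,\dots,n\}$ admissible if $c(j)=j$ for all $j\in\{1,\dots,n\}\setminus S$. Then $\eta=\sum_c\eta_c$ is an orthogonal sum over admissible $c$, where the $j$-th momentum of $\eta_c$ lies in $B_{c(j)}$.

Put $r=N+\abs S$. An admissible $c$ has at most $r!$ admissible rearrangements. Its stabilizer in the symmetric group has order $\prod_l\abs{c^{-1}(l)}!\leq(r+1)!$. So there are at most $r!\,(r+1)!$ permutations $\pi$ for which $c\circ\pi$ is admissible. Summing over these pairs $(c,\pi)$, we find
\[
\norm{J\eta}^2\leq\sum_{c,\pi}\norm{\eta_c}\norm{\eta_{c\circ\pi}}
\leq\frac12\sum_{c,\pi}\bigl(\norm{\eta_c}^2+\norm{\eta_{c\circ\pi}}^2\bigr)
\leq r!\,(r+1)!\,\norm\eta^2.\qedhere
\]
\end{proof}

\subsection{The phase generated by a beam}

For every Schwartz function $\rho$, we have
\begin{equation}\label{eq:conv}
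\Bigl\lvert(W*\rho)(x)-\frac{\kappa}{\jb x}\int\rho\,\Bigr\rvert+\abs{\nabla(W*\rho)(x)}\leq C_\rho\jb x^{-2},
\end{equation}
where $C_\rho$ is bounded by a Schwartz seminorm of $\rho$. In case (a), the first term is estimated by Peetre's inequality $\jb x\leq\sqrt2\jb{x-y}\jb y$ and Cauchy--Schwarz. In case (b), use $\bigl\lvert\abs{x-y}^{-1}-\jb x^{-1}\bigr\rvert\leq(1+\abs y)\abs{x-y}^{-1}\jb x^{-1}$. The gradient bound follows by applying this to $\nabla\rho$.

Let $\cS_0$ be the space of functions whose Fourier transform lies in $C_c^\infty$. A \emph{beam potential} is a function
\begin{equation}\label{eq:beampot}
V(x)=\theta\int_\R\Bigl((W*\abs\varphi^2)(x-re)-\frac\kappa{\jb r}\Bigr)\dd r
\end{equation}
with $\theta>0$, a unit vector $e$ and a normalized $\varphi\in\cS_0(\R^d)$. By \eqref{eq:conv}, the integrand is bounded by $C\jb x^3\jb r^{-2}$. A \emph{kicked evolution of duration $t$} is a unitary
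\begin{equation}\label{eq:kicked}
Z=e^{\ii\gamma\cN}\,e^{-\ii(t-t_L)H}\,\Gamma(e^{-\ii V_L})\cdots e^{-\ii(t_2-t_1)H}\,\Gamma(e^{-\ii V_1})\,e^{-\ii t_1H},
\end{equation}
where $0\leq t_1\leq\dots\leq t_L\leq t$ and the $V_\mu$ are beam potentials. Here $\gamma=0$ in case (a), while $\gamma\in\R$ is arbitrary in case (b).

\begin{prop}[Beams implement kicks]\label{prop:beam}
Let $Z$ be a kicked evolution of duration $t>0$. Given $\varepsilon,\varrho>0$ and finitely many vectors $\psi\in\cF$, each with a definite particle number, there are programs $\bff,\bfg$ of equal length beyond radius $\varrho$ such that all these vectors satisfy
\[
\norm{e^{-\ii tH}a^*(\bff)\psi-a^*(\bfg)Z\psi}\leq\varepsilon .
\]
\end{prop}

\begin{proof}
By strong continuity, we may assume that $L\geq1$ and $0<t_1<\dots<t_L<t$. Let $(\theta_\mu,e_\mu,\varphi_\mu)$ be the data of $V_\mu$. For small $\delta>0$, set
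\[
I_\mu=(t_\mu,t_\mu+\delta),\qquad V^\delta(s,x)=\delta^{-1}\sum_\mu\mathbf 1_{I_\mu}(s)V_\mu(x).
\]
We consider one of the vectors, $\psi\in\bigwedge^N\fh$; the beam constructed below does not depend on it. All constants are independent of $v$, and those called $C_0$ are also independent of $\delta$.

\medskip\noindent\emph{Step 1: The motion of the target.}
The vector $e^{-\ii\gamma N}Z\psi$ is reached from $\psi$ along finitely many orbit segments of the groups generated by $H_N$ and by the $\dG(V_\mu)$. The antisymmetric functions in $\cS_0(\R^{dN})$ form a core for each of these generators. Starting from a vector in the core close to $\psi$, we replace the segments, one after another, by polygonal paths with vertices in the core. These can be chosen to solve the respective Schr\"odinger equations up to an arbitrarily small error in $L^1$ with respect to time.

We traverse the $\mu$-th kick during $I_\mu$ and shorten the time for the following segment by $\delta$. This gives a continuous, piecewise linear path $\psi(s)$, whose vertices do not depend on $\delta$, with
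\begin{equation}\label{eq:path}
\norm{\psi(0)-\psi}+\norm{\psi(t)-e^{-\ii\gamma N}Z\psi}
+\int_0^t\bigl\lVert\bigl(\ii\partial_s-H_N-\dG(V^\delta(s))\bigr)\psi(s)\bigr\rVert\dd s\leq\frac\varepsilon2+C_0\delta .
\end{equation}

\medskip\noindent\emph{Step 2: The beam and its mean field.}
For each $\mu$, fill $I_\mu$ with arrival times at the equal spacing $\delta/(\theta_\mu v)$. There are $\theta_\mu v+O(1)$ of them. Enumerate all arrival times as $s_1,\dots,s_n$, assign the direction $e_\mu$ to those in $I_\mu$, and take $k_j$ and $y_j$ from Lemma~\ref{lem:vel}. Note that $\jb{y_j}$ is comparable to $\lambda_j$. For $s_j\in I_\mu$, define
\[
\phi_j(s)=e^{-\ii(s-t_\mu)p^2/2}\varphi_\mu,\qquad
f_j(s,x)=e^{\ii(k_j\cdot x-\abs{k_j}^2s/2)}\,\phi_j(s,x-y_j(s)).
\]
The $f_j(s)$ solve the free Schr\"odinger equation. For large $v$, their Fourier transforms are supported in the disjoint open balls $B_j$ of radius $v^{1/4}/2$ around $k_j$, so they are orthonormal. Set
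\[
w_j(s,x)=(W*\abs{\phi_j(s)}^2)(x-y_j(s)),\qquad
V_v(s,x)=\sum_j\bigl(w_j(s,x)-\kappa\lambda_j(s)^{-1}\bigr).
\]
We claim that
\begin{equation}\label{eq:meanfield}
\limsup_{v\to\infty}\int_0^t\norm{\dG(V_v(s)-V^\delta(s))\psi(s)}\dd s\leq C_0\delta .
\end{equation}

By \eqref{eq:conv} and \eqref{eq:lambda}, replacing each $y_j(s)$ by $v(s-s_j)e_\mu$ changes $V_v$ by at most $C\jb x^2\alpha\sum_j\lambda_j^{-1}\leq C\jb x^2/\log v$. The $j$-th term of $V_v$ then becomes $q(v(s-s_j))$, where
\[
q(r)=(W*\abs{\phi_j(s)}^2)(x-re_\mu)-\kappa\jb r^{-1}
\]
depends on $j$ only through $\mu$. We have $\abs{q(r)}\leq C_0\jb x^3\jb r^{-2}$ and $\int\abs{q'}\leq C_0$. In particular, $\jb x^{-3}V_v$ is uniformly bounded.

If $s\notin\overline{I_\mu}$, the terms with $s_j\in I_\mu$ sum to $o(1)\jb x^3$. If $s\in I_\mu$, then, up to $o(1)\jb x^3$, they give the sum of $q$ over a two-sided arithmetic progression of step $\delta/\theta_\mu$. This sum differs from $\delta^{-1}\theta_\mu\int q$ by at most $\int\abs{q'}$. Moreover, $\abs{\phi_j(s)}^2-\abs{\varphi_\mu}^2$ has integral zero and is $O(\delta)$ in the Schwartz topology. So \eqref{eq:conv} gives $\abs{\theta_\mu\int q-V_\mu(x)}\leq C_0\delta\jb x^2$. Altogether, for almost every $s$,
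\[
\limsup_{v\to\infty}\,\sup_x\,\jb x^{-3}\abs{V_v(s,x)-V^\delta(s,x)}\leq C_0\sum_\mu\mathbf 1_{I_\mu}(s),
\]
and \eqref{eq:meanfield} follows from Fatou's lemma.

\medskip\noindent\emph{Step 3: Moving frames.}
The indices $i,j$ label beam particles, $z$ labels the $N$ target particles, and $a,b$ label particles of either kind. Put $k_z=0$ and $y_z=0$. The unitary
\[
(G(s)\eta)(x)=e^{\ii\sum_a(k_a\cdot x_a-\abs{k_a}^2s/2)}\,\eta\bigl((x_a-y_a(s))_a\bigr)
\]
on $L^2(\R^{d(n+N)})$ satisfies
\[
(\ii\partial_s-H_{n+N})G(s)=G(s)\Bigl(\ii\partial_s-T-\sum_{a<b}W_{ab}\Bigr),\qquad
W_{ab}=W(x_a-x_b+y_a(s)-y_b(s)).
\]
Our first approximation in this frame is
\[
\Phi(s)=\phi(s)\otimes\psi(s),\qquad\phi(s)=\phi_1(s)\otimes\dots\otimes\phi_n(s).
\]
We use the norms $\norm\eta_K=\max_a\norm{(1+x_a^2+p_a^2)^K\eta}$ with integers $K\geq0$. For each $K$, both $\norm{\Phi(s)}_K$ and the norm of $e^{-\ii sT}$ with respect to $\norm\cdot_K$ are bounded for $s\in[0,t]$, uniformly in $n$.

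Let $R=(\log v)^{9/\sigma}$, and let $\zeta\in C_c^\infty(\{\abs k<1\})$ be real, even and equal to one for $\abs k\leq1/2$. Split $W=W^<+W^>$ with $W^<=\zeta(p/R)W$, and accordingly $w_j=w_j^<+w_j^>$. By \eqref{eq:conv},
\begin{equation}\label{eq:low}
\abs{W^<(x)}\leq R^C\jb x^{-1},\qquad\abs{\nabla W^<(x)}\leq R^C\jb x^{-2},\qquad\norm{\partial^\beta W^<}_\infty\leq R^{C_\beta}.
\end{equation}
The derivatives of $\widehat W$ up to order two have $L^2$-norm $O(R^{-\sigma})$ on $\{\abs k\geq R/2\}$. Hence $\norm{\jb x^2W^>}_2\leq CR^{-\sigma}$. Peetre's inequality and the Sobolev embedding in $x_a$ now give, for a fixed sufficiently large $K$,
\begin{equation}\label{eq:high}
\norm{W^>_{ab}\eta}\leq CR^{-\sigma}\jb{y_a-y_b}^{-2}\norm\eta_K .
\end{equation}

Let $c_{ij}(s)$ be the expectation of $W^<_{ij}$ in $\phi_i(s)\otimes\phi_j(s)$. Comparing with $W^<(y_i-y_j)$ and $W^<(y_j)$, respectively, we obtain from \eqref{eq:low} that
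\begin{equation}\label{eq:osc}
\begin{split}
\abs{W^<_{ij}-c_{ij}}&\leq R^C\jb{y_i-y_j}^{-2}\jb{x_i}^3\jb{x_j}^3,\\
\abs{W^<_{jz}-w^<_j(x_z)}&\leq R^C\lambda_j^{-2}\jb{x_j}^3\jb{x_z}^3 .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 4: The fluctuations.}
Define
\[
F_{ij}=(W^<_{ij}-c_{ij})\Phi,\qquad
F_j=\sum_z\bigl(W^<_{jz}-w_j^<(x_z)\bigr)\Phi,\qquad
F=\sum_{i<j}F_{ij}+\sum_jF_j .
\]
The vector $F(s)$ need not be small, but we will show that
\[
\chi(s)=-\ii\int_0^se^{-\ii(s-s')T}F(s')\dd s'=\sum_{i<j}\chi_{ij}(s)+\sum_j\chi_j(s)
\]
is. By \eqref{eq:osc} and \eqref{eq:lambda}, we have $\norm{\chi_{ij}}\leq R^Cb_{ij}$ and $\norm{\chi_j}\leq R^C/v$.

The free evolution maps $\phi_l(s')$ to $\phi_l(s)$. Therefore $\chi_{ij}(s)$ contains the factor $\phi_l(s)$ for every beam particle $l\neq i,j$, and its partial inner product with $\phi_i(s)\otimes\phi_j(s)$ vanishes. It follows that the $\chi_{ij}$ belonging to disjoint pairs are orthogonal. In the same way, the $\chi_j$ are mutually orthogonal. Thus \eqref{eq:b} yields
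\[
\norm{\chi}^2\leq2\sum_i\Bigl(\sum_{j\neq i}\norm{\chi_{ij}}\Bigr)^2+2\sum_j\norm{\chi_j}^2\leq R^Cv^{-1/5}.
\]
The derivative bounds in \eqref{eq:low} and the triangle inequality give the crude estimate $\norm\chi_{100K}\leq R^Cv^2$. By the spectral theorem and H\"older's inequality,
\begin{equation}\label{eq:chi}
\norm{\chi(s)}_K\leq\norm{\chi(s)}^{99/100}\norm{\chi(s)}_{100K}^{1/100}\leq v^{-1/20}
\end{equation}
for all $s\in[0,t]$ and all large $v$.

Put $c(s)=\sum_{i<j}c_{ij}+\kappa N\sum_j\lambda_j^{-1}$. Since $(\ii\partial_s-T)\chi=F$, we have the identity
\begin{equation}\label{eq:residual}
\begin{split}
\Bigl(\ii\partial_s-T-\sum_{a<b}W_{ab}+c\Bigr)(\Phi+\chi)
={}&\phi\otimes\bigl(\ii\partial_s-H_N-\dG(V_v)\bigr)\psi\\
&-\sum_{i<j}W^>_{ij}\Phi-\sum_{j,z}\bigl(W^>_{jz}-w^>_j(x_z)\bigr)\Phi\\
&-\Bigl(\sum_{a<b}W_{ab}-c\Bigr)\chi .
\end{split}
\end{equation}
In $\Phi$ and $\chi$, all beam momenta are bounded by $R+C$, so after applying $G(s)$ they lie in the balls $B_j$. Each summand on the right of \eqref{eq:residual} changes at most two of them. By Lemma~\ref{lem:J}, $JG(s)$ therefore increases the norm of each summand by at most a constant factor. On the first line, $JG(s)$ acts as $a^*(f_1(s))\cdots a^*(f_n(s))$, and the factor is at most one. That line is thus controlled by \eqref{eq:path} and \eqref{eq:meanfield}.

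In the second line, $w_j^>(x_z)\Phi$ is an orthogonal projection of $W^>_{jz}\Phi$. By \eqref{eq:high}, \eqref{eq:b} and \eqref{eq:lambda}, the time integrals of the norms of the summands add up to at most
\[
CR^{-\sigma}(\log v)^8=C/\log v .
\]
In the third line, we estimate $W^<_{ij}-c_{ij}$ by \eqref{eq:osc}, the other $W^<_{ab}$ by \eqref{eq:low}, and all $W^>_{ab}$ by \eqref{eq:high}. The sum of the norms is at most
\[
R^C\Bigl(1+\sum_j\lambda_j^{-1}+\sum_{i<j}\jb{y_i-y_j}^{-2}\Bigr)\norm\chi_K .
\]
By \eqref{eq:chi}, its time integral is at most $R^C(\log v)^8v^{-1/20}$, which tends to zero.

\medskip\noindent\emph{Step 5: Conclusion.}
The function $\Psi(s)=e^{-\ii\int_0^sc}JG(s)(\Phi(s)+\chi(s))$ is continuous and piecewise $C^1$ with values in the Schwartz space. Hence
\[
\norm{e^{-\ii tH}\Psi(0)-\Psi(t)}\leq\int_0^t\norm{(\ii\partial_s-H)\Psi(s)}\dd s .
\]
Write $\int_0^tc=\beta_v+\gamma_vN$, where $\beta_v$ and $\gamma_v$ are independent of $\psi$ and $N$, and let $\bff(s)=(f_1(s),\dots,f_n(s))$. We have $\chi(0)=0$, and $JG(t)\chi(t)\to0$ by Lemma~\ref{lem:J}. Steps 1--4 therefore give
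\begin{equation}\label{eq:almost}
\limsup_{v\to\infty}\bigl\lVert e^{-\ii tH}a^*(\bff(0))\psi-e^{-\ii\beta_v}e^{-\ii(\gamma_v+\gamma)N}a^*(\bff(t))Z\psi\bigr\rVert\leq\frac\varepsilon2+C_0\delta .
\end{equation}

In case (a), $\gamma_v=\gamma=0$. In case (b), the $s_j$ stay away from $0$ and $t$, and so
\[
\gamma_v=\frac\kappa v\sum_j\bigl(\operatorname{arsinh}(vs_j)+\operatorname{arsinh}(v(t-s_j))\bigr)
=2\kappa\Bigl(\sum_\mu\theta_\mu\Bigr)\log v+\mathrm{const}+o(1).
\]
We can thus let $v\to\infty$ along a sequence for which $e^{-\ii(\gamma_v+\gamma)}\to1$. The phase $e^{-\ii\beta_v}$ is absorbed into $f_1(t)$.

Finally, $\abs{y_j(0)}$ and $\abs{y_j(t)}$ are at least $v/C$. Hence $f_j(0)$ and $f_j(t)$ differ from functions in $C_c^\infty(\{\abs x>\varrho\})$ by less than any inverse power of $v$. After orthonormalization, these functions form programs $\bff$ and $\bfg$. Since $n\leq Cv$ and $\norm{a^*(f)}=\norm f$, the replacement does not affect \eqref{eq:almost}. It remains to choose $\delta$ small and then $v$ large, simultaneously for the finitely many $\psi$.
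\end{proof}

\subsection{One-particle unitaries}

For $r\geq0$, let $\cU_r$ be the set of unitaries on $\cF$ which are strong limits of kicked evolutions whose durations tend to $r$. Then $\cU_r\cU_{r'}\subset\cU_{r+r'}$. If $Z_l\in\cU_{r_l}$ converges strongly to a unitary $Z$ and $r_l\to r$, then $Z\in\cU_r$.

\begin{lem}[Arbitrary phases]\label{lem:phases}
For every continuous $V\colon\R^d\to\R$, we have $\Gamma(e^{-\ii V})\in\cU_0$.
\end{lem}

\begin{proof}
Let $\cC$ be the set of real measurable $V$ such that $\Gamma(e^{-\ii\theta V})\in\cU_0$ for all $\theta\geq0$. This is a convex cone which contains the beam potentials and is closed under local convergence in measure.

It suffices to show that $\cC$ contains $\cos(k\cdot x+\beta)$ for all $\beta\in\R$ and all $k$ in some nonempty open set. Indeed, $\cC$ then contains the real span of these functions. A compactly supported measure which annihilates them has an entire Fourier transform vanishing on an open subset of $\R^d$, so it is zero. The span is therefore dense for locally uniform convergence. Given $k$, we choose a unit vector $e\perp k$, which is possible since $d\geq2$.

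In case (a), take $\varphi\in\cS_0$ with $\varphi(0)\neq0$, and let $\varphi_\ell(x)=\varphi(x/\ell)(1+e^{\ii(k\cdot x+\beta)})$. As $\ell\to\infty$, the functions $\ell^{-1}\int\abs{\varphi_\ell(x-re)}^2\dd r$ converge pointwise and boundedly to a positive multiple of $1+\cos(k\cdot x+\beta)$. Convolving with $W\in L^1$, we obtain
\[
\widehat W(0)+\widehat W(k)\cos(k\cdot x+\beta)\in\cC .
\]
The choice $k=0$, $\beta=0$ shows that the constant $\widehat W(0)$ lies in $\cC$. By periodicity of the exponential, so does $-\widehat W(0)$. This proves the claim on the open set $\{\widehat W\neq0\}$.

In case (b), all constants lie in $\cC$ by \eqref{eq:kicked}. Let $\xi\in\C$ be the component of $x$ in $e^\perp\cong\C$. Since
\[
\int_\R\bigl((\abs\xi^2+r^2)^{-1/2}-\jb r^{-1}\bigr)\dd r=-2\log\abs\xi ,
\]
concentrating $\abs\varphi^2$ at a point shows that $-\kappa\log\abs{\xi-\xi_0}\in\cC$ for every $\xi_0\in\C$. For integers $l\geq1$ and $\abs\xi<\ell$,
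\[
-\int_0^{2\pi}\log\abs{\xi-\ell e^{\ii\vartheta}}\,\bigl(1+\cos(l\vartheta+\beta)\bigr)\dd\vartheta
=-2\pi\log\ell+\frac{\pi}{l\,\ell^{l}}\operatorname{Re}(e^{\ii\beta}\xi^l).
\]
We remove the constant, multiply by $\ell^l$ and let $\ell\to\infty$. As $\beta$ is arbitrary, $\cC$ contains the real part of every polynomial in $\xi$. By Runge's theorem, every locally constant function on a finite union of disjoint closed squares is a uniform limit of polynomials. Such unions fill any disc up to arbitrarily small measure. Hence $\cC$ contains all real continuous functions of $\xi$, including $\cos(k\cdot x+\beta)$.
\end{proof}

The next lemma uses quadratic kicks to accelerate or reverse the free motion, an idea found in \cite{Mie77}. We have to check that the interaction does not interfere.

\begin{lem}[One-particle unitaries in zero time]\label{lem:onebody}
For every unitary $u$ on $\fh$, we have $\Gamma(u)\in\cU_0$.
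\end{lem}

\begin{proof}
The operators $\cD(s)=e^{-\ii sp^2/2}$ and $\cL(a)=e^{\ii ax^2/2}$ implement the maps $(x,p)\mapsto(x+sp,p)$ and $(x,p)\mapsto(x,p+ax)$. Fix $s\neq0$, and let $0<\varepsilon<1$. Multiplying $2\times2$ matrices shows that, up to a constant phase,
\[
\cD(s)=\cL(a)\cD(\varepsilon)\cL(b)\cD(\varepsilon)\cL(a),\qquad
a=\frac2s-\frac1\varepsilon,\quad b=\frac{s-2\varepsilon}{\varepsilon^2}.
\]
Second quantize the right side and replace both factors $e^{-\ii\varepsilon T}$ by $e^{-\ii\varepsilon H}$. By Lemma~\ref{lem:phases}, which also supplies the constant phase, the result lies in $\cU_{2\varepsilon}$.

We estimate the error of this replacement on tensor products of $N$ standard Gaussian coherent states, which are total in $L^2(\R^{dN})$. A transformation whose matrix has first row $(A,B)$ maps such a Gaussian to a function with supremum at most $C(\abs A+\abs B)^{-d/2}$. At time $r$ into the first free segment, this row is $(1+ra,r)$. At time $r$ before the end of the second segment, it is $(1+ra,\,s(1+ra)-r)$. In both cases,
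\[
\abs A+\abs B\geq C_s^{-1}(1-r/\varepsilon+r).
\]
For $d\leq3$ we have $W\in L^2+L^\infty$, so Duhamel's formula bounds the error by
\[
C\int_0^\varepsilon\bigl(1+(1-r/\varepsilon+r)^{-d/2}\bigr)\dd r\leq C\sqrt\varepsilon .
\]
For $d\geq4$, $W$ is bounded and the error is $O(\varepsilon)$. Thus $\Gamma(\cD(s))\in\cU_0$ for all $s\in\R$.

Let $\mathcal G$ be the strongly closed group of unitaries $u$ with $\Gamma(u),\Gamma(u^*)\in\cU_0$. It contains all $e^{\ii V(x)}$ with continuous $V$. It also contains $\cL(-1)\cD(1)\cL(-1)$, which is the Fourier transform up to a phase, and hence all $e^{\ii V(p)}$. Let $\mathfrak g$ be the set of bounded self-adjoint $B$ such that $e^{\ii sB}\in\mathcal G$ for all $s$. By the Lie product formulas, $\mathfrak g$ is a norm-closed real vector space, closed under $\ii[\cdot,\cdot]$. It is invariant under conjugation by $\mathcal G$.

With $f(x)=e^{-x^2/2}$, the operator $\ii[f(x),f(p)]\in\mathfrak g$ is Hilbert--Schmidt. Its kernel at $(x,x-y)$ is a multiple of $(f(x)-f(x-y))f(y)$. The Fourier transform of this function in $x$ is $f(k)(1-e^{-\ii k\cdot y})f(y)$, which is nonzero almost everywhere. Conjugations by translations and boosts multiply it by arbitrary characters of $(k,y)\in\R^{2d}$, so these conjugates are total in the Hilbert--Schmidt class. As they are self-adjoint, $\mathfrak g$ contains every self-adjoint operator of finite rank. The exponentials of such operators are strongly dense in the unitary group of $\fh$.
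\end{proof}

\subsection{Amplifying the interaction}

On each sector, $H-T=\cW$ is multiplication by a real function in $L^2_{\mathrm{loc}}$, so it is essentially self-adjoint on the common domain of $H$ and $T$. By Trotter's formula \cite[Thm.~VIII.31]{RS80}, $(e^{-\ii rH/l}e^{\ii rT/l})^l\to e^{-\ii r\cW}$ strongly. Lemma~\ref{lem:onebody} therefore gives
\begin{equation}\label{eq:W}
e^{-\ii r\cW}\in\cU_r,\qquad r\geq0 .
\end{equation}
Conjugation by a dilation replaces $W$ by $W(\ell\,\cdot)$, which tends to zero locally in measure as $\ell\to\infty$. Hence $1\in\cU_r$ for all $r$, and the sets $\cU_r$ increase with $r$.

Let $h_1,\dots,h_M$ be orthonormal. We write $\cF_M$ for the Fock space over their span, and $n_i=n_{h_i}$.

\begin{lem}[A fast two-particle gate]\label{lem:gate}
Let $h_{l\uparrow},h_{l\downarrow}$, $1\leq l\leq m$, be orthonormal and orthogonal to $h_1,\dots,h_M$, and put $\bfh=(h_{1\uparrow},\dots,h_{m\uparrow})$. For $i\neq i'$ and $\theta\in[0,2\pi]$, there is $Z\in\cU_{C/\sqrt m}$ such that
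\[
\norm{Za^*(\bfh)\psi-a^*(\bfh)e^{-\ii\theta n_in_{i'}}\psi}\leq Cm^{-1/4}\norm\psi,\qquad\psi\in\cF_M .
\]
The constant $C$ depends only on $W$.
\end{lem}

\begin{proof}
Let $\cK$ be the finite-dimensional Fock space over all $M+2m$ modes. We say that a unitary on $\cK$ has \emph{cost} $r$ if it is a limit of restrictions to $\cK$ of elements of $\cU_r$. Costs add under products. Let $\mathfrak D$ be the set of self-adjoint $D$ on $\cK$ such that $e^{-\ii rD}$ has cost $r$ for every $r\geq0$. By Lemma~\ref{lem:onebody} and the Lie product formula, $\mathfrak D$ is convex. It is also invariant under conjugation by one-particle unitaries of the modes and under addition of one-particle operators.

There is $w_0>0$ such that one of the sets $\{W\geq w_0\}$ and $\{W\leq-w_0\}$ has positive measure. By Fubini's theorem, we can choose distinct nonzero points $z_1,\dots,z_m$ in that set such that all $z_l$ and all $z_l-z_{l'}$, $l\neq l'$, are Lebesgue points of $W$. Let $u$ map $h_i$ and the $h_{l\uparrow}$ to the normalized indicator functions of small balls of equal radius around $0$ and the $z_l$. Let it map the other modes to those of unit balls which are far from the origin and from each other.

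We shrink the small balls and let the large distances tend to infinity. In the image of an occupation-number basis vector, $\cW$ then converges in probability to the corresponding eigenvalue of
\[
D=n_i\sum_lW(z_l)\,n_{h_{l\uparrow}}+\sum_{l<l'}W(z_l-z_{l'})\,n_{h_{l\uparrow}}n_{h_{l'\uparrow}} .
\]
Thus $\Gamma(u)^*e^{-\ii r\cW}\Gamma(u)\to e^{-\ii rD}$ on $\cK$, and $D\in\mathfrak D$ by \eqref{eq:W}. Averaging over the permutations of the index $l$, we get
\[
w\,n_i\,\nu+w'\,\nu(\nu-1)\in\mathfrak D,\qquad\nu=\sum_ln_{h_{l\uparrow}},
\]
with $\abs w\geq w_0$ and some $w'\in\R$.

We have no control of $w'$, and remove this term by the three-axis averaging of \cite{WHH68}. The subspace with exactly one particle in each pair $h_{l\uparrow},h_{l\downarrow}$ is $(\C^2)^{\otimes m}\otimes\cF_M$, and it is invariant under all operators used below. Let $\mathbf S=(S_x,S_y,S_z)$ be the total spin of the $m$ pairs. Its components are one-particle operators, and $\nu=m/2+S_z$. After subtracting one-particle terms, we are left with an element of $\mathfrak D$ acting as $w\,n_iS_z+w'S_z^2$. Its average over three spin rotations acts as
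\[
\frac w3\,n_i(S_x+S_y+S_z)+\frac{w'}3\,\mathbf S^2 .
\]
On $\mathrm{Sym}^m(\C^2)\otimes\cF_M$ the last term is a constant, which we cancel by a multiple of the number of helper particles. One more rotation shows that, on this subspace, $e^{\ii\vartheta n_i\,e\cdot\mathbf S}$ can be implemented at cost $\sqrt3\abs\vartheta/w_0$, for every unit vector $e\in\R^3$ and every $\vartheta\in\R$. This cost is independent of $m$.

We now use a conditional geometric phase, as in \cite{SM00,WZ02}. With $\vartheta=\sqrt{2\theta/m}$, the product
\[
e^{\ii\vartheta n_iS_x}\,e^{\ii\vartheta n_{i'}S_y}\,e^{-\ii\vartheta n_iS_x}\,e^{-\ii\vartheta n_{i'}S_y}
\]
has cost $C/\sqrt m$. It is the identity unless $n_i=n_{i'}=1$. In that case it equals $g^{\otimes m}$, where $g\in\mathrm{SU}(2)$ satisfies $\langle\uparrow,g\uparrow\rangle=e^{-\ii\vartheta^2/2}+O(\vartheta^3)$, because $[S_x,S_y]=\ii S_z$. Hence
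\[
\langle\uparrow,g\uparrow\rangle^m=e^{-\ii\theta}+O(m^{-1/2}),\qquad
\norm{(g\uparrow)^{\otimes m}-e^{-\ii\theta}\uparrow^{\otimes m}}=O(m^{-1/4}).
\]
Since $a^*(\bfh)\psi$ corresponds to $\uparrow^{\otimes m}\otimes\,\psi$, the lemma follows.
\end{proof}

Universality results for such gates are known \cite{BK02,OZ17}. We need a version for several particle numbers at once, and include the short proof.

\begin{lem}[Generation of all sectors]\label{lem:lie}
Let $M\geq N_0+2$. On $\bigoplus_{N=0}^{N_0}\bigwedge^N\C^M\subset\cF_M$, the closed group generated by the $\Gamma(u)$ with $u\in\mathrm U(M)$ and by the $e^{-\ii\theta n_in_{i'}}$ contains $\prod_{N=0}^{N_0}\mathrm{SU}(\bigwedge^N\C^M)$.
\end{lem}

\begin{proof}
Write $E_{ab}=a^*(h_a)a(h_b)$ and $n_S=\prod_{c\in S}n_c$. It suffices to show that the complex Lie algebra $\mathfrak l$ generated by the $E_{ab}$ and the $n_an_b$ contains $\mathfrak{sl}(\bigwedge^N\C^M)$ for each $N\leq N_0$ separately. For distinct indices $a,b,c,l$ outside $S$,
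\[
[n_an_c,E_{ab}]=n_cE_{ab},\qquad[n_SE_{al},\,n_cE_{lb}]=n_{S\cup\{c\}}E_{ab}.
\]
By induction, $n_SE_{ab}\in\mathfrak l$ whenever $a\neq b$ lie outside $S$ and $\abs S\leq N_0-1$. The spare index $l$ exists because $M\geq N_0+2$. For $\abs S\geq N_0$, the operator $n_SE_{ab}$ vanishes on our space. Expanding the product, we conclude that
\[
n_SE_{ab}\prod_{c\notin S\cup\{a,b\}}(1-n_c)\in\mathfrak l .
\]
Up to a sign, this is the matrix unit which maps the basis vector with occupied set $S\cup\{b\}$ to the one with occupied set $S\cup\{a\}$. Any two sets of size $N$ are connected by such exchanges, so these matrix units generate $\mathfrak{sl}(\bigwedge^N\C^M)$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A constant phase can be absorbed into $\bfg_\varrho$, so we assume that $U\Omega=\Omega$. Fix an orthonormal basis $(h_i)$ of $\fh$ consisting of functions in $C_c^\infty(\R^d)$. All operators in the statement are contractions. It is therefore enough to find, for given $N_0$, $\varepsilon$ and $\varrho$, programs beyond radius $\varrho$ which achieve accuracy $5\varepsilon$ on the occupation-number basis vectors $\psi$ of $\cF_{N_0}$.

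Let $M\geq N_0+2$ be large. For $1\leq N\leq N_0$, the compression of $U$ to a map $\bigwedge^N\C^{N_0}\to\bigwedge^N\C^M$ is close to an isometry. The second space has larger dimension, so this isometry extends to an element of $\mathrm{SU}(\bigwedge^N\C^M)$. By Lemma~\ref{lem:lie}, there is a finite product $U'$ of gates $\Gamma(u)$ and $e^{-\ii\theta n_in_{i'}}$ on $\cF_M$ with $\norm{U'\psi-U\psi}\leq\varepsilon$.

Next, choose $2m$ helper modes in $C_c^\infty(\{\abs x>\varrho\})$, supported away from $h_1,\dots,h_M$. We extend each $u\in\mathrm U(M)$ by the identity, so that $\Gamma(u)$ commutes with $a^*(\bfh)$, and apply Lemma~\ref{lem:onebody} or Lemma~\ref{lem:gate} to each gate of $U'$. The number of gates does not depend on $m$. For large $m$, we thus obtain $r<t$ and $Z'\in\cU_r$ with
\[
\norm{Z'a^*(\bfh)\psi-a^*(\bfh)U\psi}\leq2\varepsilon .
\]

Since $Z'\in\cU_{t'}$ for every $t'\in(r,t)$, it can be approximated by kicked evolutions whose durations are smaller than $t$ and arbitrarily close to it. We append the evolution by $H$ for the remaining time. By strong continuity, this gives a kicked evolution $Z$ of duration exactly $t$ with
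\[
\norm{Za^*(\bfh)\psi-a^*(\bfh)U\psi}\leq4\varepsilon .
\]

Finally, apply Proposition~\ref{prop:beam} to $Z$ and the vectors $a^*(\bfh)\psi$, with a radius beyond the supports of the helper modes. It provides $\bff$ and $\bfg$ such that
\[
\norm{e^{-\ii tH}a^*(\bff)a^*(\bfh)\psi-a^*(\bfg)a^*(\bfh)U\psi}\leq5\varepsilon .
\]
The concatenations $(\bff,\bfh)$ and $(\bfg,\bfh)$ are the required programs.
\end{proof}

\subsection{Physical universality and Lieb--Robinson bounds}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
If $U$ commutes with $\cN$, apply Theorem~\ref{thm:main} to $1\otimes U$, and take $\Pi_\varrho=a^*(\bff_\varrho)\Omega$ and $\Pi'_\varrho=a^*(\bfg_\varrho)\Omega$ for large $\varrho$.

In general, we add a particle reservoir, following \cite{AS67}. By strong approximation and a diagonal argument, it suffices to treat an even unitary $U$ on a finite-dimensional $\cN$-invariant subspace $\cK\subset\cF(\Lambda)$, with inputs $\psi\in\cK$. Say that $\cN\leq N_0$ on $\cK$. Choose unit vectors $\xi_m\in\bigwedge^mL^2(\Lambda^c)$ with compact support, and denote the $N$-particle component of $\psi$ by $\psi_N$. The formula
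\[
\widetilde U\sum_N\xi_{m-N}\otimes\psi_N=\sum_N\xi_{m-N}\otimes(U\psi)_N,\qquad\psi\in\cK,\quad m\geq N_0,
\]
defines a number-preserving unitary on a closed subspace of $\cF$. We extend it by the identity.

Let $\Xi_\ell=\ell^{-1/2}\sum_{m=\ell+1}^{2\ell}\xi_{2m}$. Shifting the indices by a bounded even number changes this vector by $O(\ell^{-1/2})$. Since $U$ is even, it follows that
\[
\widetilde U(\Xi_\ell\otimes\psi)=\Xi_\ell\otimes U\psi+O(\ell^{-1/2}).
\]
Now apply Theorem~\ref{thm:main} to $\widetilde U$, and take $\Pi=a^*(\bff_\varrho)\Xi_\ell$ and $\Pi'=a^*(\bfg_\varrho)\Xi_\ell$, with first $\ell$ and then $\varrho$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LR}]
The upper bound $2$ is trivial, and the commutator of two orthogonal projections has norm at most $1/2$. Exchanging $f$ and $g$ if necessary, we may assume that $t>0$.

Let $U$ commute with $\cN$. Put $P_\varrho=a^*(\bff_\varrho)$ and $Q_\varrho=a^*(\bfg_\varrho)$ with the programs of Theorem~\ref{thm:main}, and let $\epsilon_\varrho=\pm1$ be the parity of their length. For $a^\#\in\{a,a^*\}$ and $h\in\fh$, the CAR give
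\[
\norm{a^\#(h)P_\varrho-\epsilon_\varrho P_\varrho a^\#(h)}\leq\norm{\mathbf 1_{\{\abs x>\varrho\}}h}\to0 .
\]
To see this, rotate the family $\bff_\varrho$ so that at most one of its members is not orthogonal to $h$. The same estimate holds for $Q_\varrho$. Writing $\approx$ for equality up to a vector which tends to zero, we use the theorem twice to get
\[
\tau_t(a^\#(f))P_\varrho\psi\approx e^{\ii tH}a^\#(f)Q_\varrho U\psi
\approx\epsilon_\varrho\,e^{\ii tH}Q_\varrho\,a^\#(f)U\psi
\approx\epsilon_\varrho P_\varrho\,U^*a^\#(f)U\psi
\]
for every $\psi\in\cF$. Since $\norm{P_\varrho\psi}\to\norm\psi$, each of the three norms is at least as large as the one obtained by replacing $\tau_t$ with $U^*\,\cdot\,U$.

Choose a normalized $h\perp g$ and a unitary $u$ with $uh=f$. For $U=\Gamma(u)e^{\ii\pi n_hn_g}$, we have $U^*a(f)U=a(h)(1-2n_g)$. This operator commutes with $a^\#(g)$, and therefore
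\[
\norm{\{U^*a(f)U,a^\#(g)\}}=2\norm{a^\#(g)a(h)(1-2n_g)}=2 .
\]
For the last identity, take $U=\Gamma(u)$ with $u^*f=(g+h)/\sqrt2$. Then $[U^*n_fU,n_g]$ has norm $1/2$ on the one-particle sector.
\end{proof}

\end{document}
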